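# Radiative equilibrium with general opacities: existence, the Rosseland limit, and when the temperature is unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stationary radiative transfer equation in local thermodynamic equilibrium. The opacities depend jointly on frequency and temperature, with no product structure and no monotonicity. We prove existence for large data under a nondegeneracy condition that holds for analytic, piecewise affine, pseudo-grey and generic continuous opacities. We prove the Rosseland diffusion limit, with uniform convergence, for a class of opacities that includes Kramers' law. We also show that the incoming radiation determines the temperature when it is locally Planckian and the body is optically thick. In general it does not, even for grey matter, and non-uniqueness can survive the diffusion limit.

## 1. Introduction

### 1.1 The problem

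Let $\Omega\subset\mathbb R^3$ be bounded, open and convex. Write $\partial=n\cdot\nabla_x$, and let $\langle\cdot\rangle$ be the normalized average over $n\in\mathbb S^2$. Let $\Gamma_-$ be the set of $(x,n)$ at which a chord of direction $n$ enters $\Omega$. In suitable units Planck's function is $B_\nu(t)=\nu^3/(e^{\nu/t}-1)$, and $\int_0^\infty B_\nu(t)\,d\nu=c_0t^4$.

The temperature $T(x)$ and the intensity $I_\nu(x,n)$ satisfy

$$
\varepsilon\,\partial I_\nu=a_\nu(T)\big(B_\nu(T)-I_\nu\big)+s_\nu(T)\big(KI_\nu-I_\nu\big),\qquad I_\nu=g_\nu\ \text{ on }\Gamma_-, \tag{1.1}
$$

$$
\Phi(T(x),J(x))=0,\qquad J_\nu=\langle I_\nu\rangle,\qquad \Phi(t,j):=\int_0^\infty a_\nu(t)\big(B_\nu(t)-j_\nu\big)\,d\nu. \tag{1.2}
$$

Equation (1.2) says that the energy flux $\int\langle nI_\nu\rangle d\nu$ is divergence free. The parameter $\varepsilon>0$ is the scale of the mean free path. The opacities $a_\nu(t)>0$ and $s_\nu(t)\ge0$ are measurable in $\nu$ and continuous in $t$. The scattering operator is $Ku(n)=\langle k(n\cdot n')u(n')\rangle_{n'}$, with $k\ge0$ bounded and $K1=1$. It is self-adjoint, it is a contraction on every $L^r(\mathbb S^2)$, and $Kn=\mu n$ for some $|\mu|\le1$. We often omit the index $\nu$.

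We consider two classes of data. Each comes with a temperature range $\mathcal T$ and a set of spectra $\mathcal J$.

**(D1)** For some $0\le T_-<T_+$ we have $B(T_-)\le g\le B(T_+)$ and $\int\bar aB(T_+)\,d\nu<\infty$, where $\bar a_\nu=\max_{[T_-,T_+]}a_\nu$. Put $\mathcal T=[T_-,T_+]$ and $\mathcal J=\{j:B(T_-)\le j\le B(T_+)\}$.

**(D2)** We have $0\le g_\nu(x,n)\le G_\nu(n)$ with $\sup_n\int G_\nu(n)\,d\nu<\infty$. The opacities are bounded, and
$$\limsup_{t\to\infty}\frac{\int a_\nu(t)B_\nu(t)\,d\nu}{\sup_\nu a_\nu(t)}=\infty.$$
Put $\mathcal T=[0,\infty)$, $\mathcal J=L^1_+(0,\infty)$ and $\bar a=\sup a$.

A *solution* is a bounded measurable $T:\Omega\to\mathcal T$ together with an intensity satisfying (1.1)–(1.2) almost everywhere. For a.e. $\nu$, we require $I_\nu$ to be integrable and absolutely continuous along a.e. chord. Uniform convergence means convergence in $L^\infty$.

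### 1.2 Previous results

*Existence.* Jang and Velázquez [14] solved (1.1)–(1.2) for opacities independent of $T$. Demattè, Jang and Velázquez [5] treated *pseudo-grey* opacities, which are products $Q(\nu)\alpha(T)$, in domains of positive curvature. In both cases (1.2) determines $T(x)$ continuously from $J(x)$, so compactness of $J$ gives compactness of $T$. For the evolution problem, Mercier [16] and Golse and Perthame [11] developed an accretive theory, in which $a_\nu$ is nonincreasing and $a_\nu B_\nu$ is nondecreasing in $T$.

*Diffusion limit.* For the evolution problem, the Rosseland limit was proved in the accretive setting by Bardos, Golse and Perthame [1]. Bardos, Golse, Perthame and Sentis [2] removed monotonicity for *grey* opacities, those independent of $\nu$. For the stationary problem, Demattè and Velázquez proved the limit, including the boundary layer, for grey opacities independent of $T$ [6]. They derived non-grey limits formally [7]. Golse [9] solved the half-space problem for pseudo-grey opacities.

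*Uniqueness.* Both [14] and [5] ask whether the incoming radiation determines the temperature. Positive results for opacities independent of $T$ are in [12, 14]. Multiple equilibria have been predicted in astrophysical models [13, 15].

These hypotheses exclude even Kramers' free–free opacity
$$a_\nu(t)=t^{-1/2}\nu^{-3}(1-e^{-\nu/t}).\tag{1.3}$$
It is not a product, and $a_\nu B_\nu=t^{-1/2}e^{-\nu/t}$ decreases for $t>2\nu$.

### 1.3 New results

For general opacities $\Phi(\cdot,j)$ may have many zeros. We exclude only whole intervals of zeros.

**(ND)** There is no $j\in\mathcal J$ such that $\Phi(\cdot,j)$ vanishes on an open subinterval of $\mathcal T$.

**Theorem 1 (existence).** *Assume (D1) or (D2), and (ND). Then (1.1)–(1.2) has a solution for every $\varepsilon>0$, with $I\in L^\infty(\Omega\times\mathbb S^2;L^1(d\nu))$. Condition (ND) holds in each of the following cases.*

*(a) The map $t\mapsto a(t)/\bar a\in L^\infty(d\nu)$ is real-analytic in the interior of $\mathcal T$.*

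*(b) Every open subinterval of $\mathcal T$ contains one on which $a_\nu(t)$ is a product $Q(\nu)\alpha(t)$ or is affine in $t$.*

*(c) In (D1), $a=\omega\alpha$, where $\omega_\nu>0$ is a fixed weight with $\int\omega B(T_+)\,d\nu<\infty$, and $\alpha$ belongs to a certain residual subset of $\{\alpha\in C(\mathcal T;L^\infty):\inf\alpha>0\}$.*

Case (b) with (D2) contains both main existence theorems of [5]. Case (a) includes (1.3) when $T_->0$.

For the diffusion limit we assume only polynomial bounds in $\nu$.

**(H)** (D1) holds with $T_->0$, and for some $p\in[0,3)$, some $C$ and all $t\in\mathcal T$,
$$C^{-1}\nu^{-p}(1+\nu)^{-C}\le a_\nu(t)\le a_\nu(t)+s_\nu(t)\le C\nu^{-p}(1+\nu)^{C}.$$

Define the Rosseland conductivity by
$$\kappa(t)=\int_0^\infty\frac{B_\nu'(t)}{\sigma_\nu(t)}\,d\nu,\qquad \sigma=a+(1-\mu)s.$$
It is continuous and positive. Let $\Psi$ be a primitive of $\kappa$. The Rosseland equation $\operatorname{div}(\kappa(T)\nabla T)=0$ says that $\Psi(T)$ is harmonic.

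**Theorem 2 (Rosseland limit).** *Assume (H), and let $(T_\varepsilon,I_\varepsilon)$ be any solutions with $\varepsilon\to0$.*

*(i) Along a subsequence, $T_\varepsilon\to T_0$ and $\int|I_\varepsilon-B(T_0)|\,d\nu\to0$ locally uniformly in $\Omega\times\mathbb S^2$, where $T_0$ solves the Rosseland equation.*

*(ii) Suppose $g_\nu(x,n)=B_\nu(T_b(x))$ with $T_b\in C(\partial\Omega)$. Then the whole family converges, uniformly on $\Omega\times\mathbb S^2$. The limit is the unique solution $T^*\in C(\bar\Omega)$ of the Rosseland equation with $T^*=T_b$ on $\partial\Omega$.*

**Theorem 3 (unique solvability for thick bodies).** *In the setting of Theorem 2(ii), suppose that $a_\nu,s_\nu\in C^1(\mathcal T)$ and $|a_\nu'|+|s_\nu'|\le C\nu^{-p}(1+\nu)^C$. Then there is $\varepsilon_0>0$ such that (1.1)–(1.2) has exactly one solution for each $\varepsilon<\varepsilon_0$.*

Theorems 2 and 3 need neither (ND) nor smallness of $T_+-T_-$. They apply, with $p=2$, to Kramers' opacity with or without Thomson scattering.

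**Theorem 4 (non-uniqueness).** *In each of the following examples the opacities are smooth in $t$ and bounded, $a$ is bounded below, and $g$ is independent of $x$.*

*(i) There are an ellipsoid and a datum $g_\nu(n)$ such that, for every $m$, some grey opacity $a(t)$ gives at least $m$ solutions, with $s=0$ and $\varepsilon=1$.*

*(ii) For every $\Omega$ there are $a$ and $g$ with the following property, for $s=0$ and $\varepsilon=1$. For every measurable $E\subset\Omega$, some solution has $T\le3$ on $E$ and $T\ge4$ off $E$.*

*(iii) In the unit ball there are opacities as in Theorem 3, an isotropic datum $g$, and numbers $t_*<t^\sharp$ such that, for every $\varepsilon>0$, one solution has $T\equiv t_*$ and another has $T\ge t^\sharp$.*

Part (i) answers the uniqueness question of [5] negatively within the hypotheses of that paper. Part (ii) shows that the set of equilibrium temperatures need not be compact in $L^1$, so the compactness on which [5] rests fails for general opacities. Part (iii) shows that the Planckian hypothesis cannot be dropped from Theorem 3. It also shows that, in contrast to [6], the data need not determine a boundary condition for the Rosseland equation.

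We do not know whether (ND) can be removed from Theorem 1. Our $\varepsilon_0$ is not explicit.

*Methods.* For Theorem 1 we select zeros of $\Phi$ at which it changes sign. The selection is discontinuous pointwise but continuous in $L^1$. The use of lower semicontinuous selections for implicit equations goes back to Ricceri and Naselli Ricceri [17, 18]. For Theorem 2 we run De Giorgi's iteration [4] on the brightness temperature $B_\nu^{-1}(I_\nu)$. The resulting uniform convergence makes the non-monotone terms lower order, which leads to Theorem 3.

## 2. Proof of Theorem 1

### 2.1 The linear problem

Let $\mathcal T_0=\mathcal T$ in case (D1), and $\mathcal T_0=[0,M]$ in case (D2). Fix $\nu$ and a measurable $T:\Omega\to\mathcal T_0$, and put
$$\mathcal L=a(T)+s(T)(1-K).$$

Consider $\varepsilon\partial u+\mathcal Lu=F$ with data on $\Gamma_-$. Integration along chords gives $u=u^0+\mathcal Su$. Here $u^0$ is the unscattered part, and $\mathcal S$ is a positive operator whose norm on $L^\infty$ is at most $1-e^{-\|a+s\|_\infty\operatorname{diam}\Omega/\varepsilon}<1$. This gives existence and the comparison principle for bounded data. Multiplying the equation by $\operatorname{sign}u$ gives
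$$\|a(T)u\|_{L^1}\le\|F\|_{L^1}\quad\text{if }u=0\text{ on }\Gamma_-.\tag{2.1}$$

Thus (1.1) has a unique solution $I[T]$, whose average we call $J[T]$. In case (D2) we use that $\mathcal Su^0$ is bounded, because $k$ is. In the two cases we have, respectively,
$$B(T_-)\le I[T]\le B(T_+),\qquad 0\le I[T]\le G+C\big(\langle G\rangle+B(M)\big).\tag{2.2}$$
In particular $J[T]\le\bar J$ for a fixed $\bar J\in\mathcal J$.

**Lemma 2.1.** *The map sending $T$ to $x\mapsto\Phi(\cdot,J[T](x))$ is continuous from $L^1(\Omega;\mathcal T_0)$ to $L^1(\Omega;C(\mathcal T_0))$. Its range has compact closure. Every element of the closure has the form $\Phi(\cdot,j(x))$ with $j(x)\in\mathcal J$.*

*Proof.* If $T_m\to T$, then (2.1) and dominated convergence give $I_\nu[T_m]\to I_\nu[T]$ in $L^1$ for a.e. $\nu$. Continuity follows because $\int\bar a\bar J\,d\nu<\infty$.

For compactness we use the $L^1$ averaging lemma [10]: if $u_m$ and $\partial u_m$ are bounded and uniformly integrable in $L^1(\Omega\times\mathbb S^2)$, then $\langle u_m\rangle$ is relatively compact in $L^1_{\rm loc}(\Omega)$. Take any sequence $T_m$, and extend $J_m=J[T_m]$ by zero. By (2.2) and (1.1) the lemma applies for a.e. $\nu$, and it gives
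$$\sup_m\|J_{m,\nu}(\cdot+h)-J_{m,\nu}\|_{L^1(\mathbb R^3)}\to0\qquad(h\to0).$$

By dominated convergence in $\nu$ and the Riesz–Kolmogorov criterion, $\Phi(t,J_m)$ is relatively compact in $L^1(\Omega)$ for each $t$. The functions $\Phi(\cdot,j)$ with $0\le j\le\bar J$ are equicontinuous, again by dominated convergence. Interpolating on a finite grid of values of $t$ proves compactness in $L^1(\Omega;C(\mathcal T_0))$.

Finally, any limit equals $\Phi(\cdot,j)$, where $j/\bar J$ is a weak-$*$ limit point of $J_m/\bar J$. ∎

The compactness argument uses only the bounds on the coefficients of the equation solved by $I_m$.

### 2.2 An intermediate value theorem

A set $\mathcal D\subset L^1(\Omega)$ is *decomposable* if $u\mathbf 1_E+v\mathbf 1_{\Omega\setminus E}\in\mathcal D$ for all $u,v\in\mathcal D$ and all measurable $E$. We use Fryszkowski's theorem [8] (see also [3]):

> A lower semicontinuous map from a compact metric space to the nonempty closed decomposable subsets of $L^1(\Omega)$ has a continuous selection.

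**Proposition 2.2.** *Let $t_0<t_1$ be measurable functions $\Omega\to\mathcal T_0$. Suppose that no $\Phi(\cdot,j)$, $j\in\mathcal J$, vanishes on an open subinterval of any $[t_0(x),t_1(x)]$. Then there is $T$ with $t_0\le T\le t_1$ such that*
$$\Phi(T,J[T])\le0\ \text{ where }T>t_0,\qquad \Phi(T,J[T])\ge0\ \text{ where }T<t_1.$$
*In particular, $T$ is a solution if $\Phi(t_0,J[T])\le0\le\Phi(t_1,J[T])$.*

*Proof.* Let $\mathcal N$ be the set of $\phi\in C[0,1]$ that vanish on no open interval. Extend each such $\phi$ by $-1$ on $(-\infty,0)$ and by $+1$ on $(1,\infty)$, and set
$$Z(\phi)=\overline{\{\phi<0\}}\cap\overline{\{\phi>0\}}\subset[0,1].$$
If $t\in Z(\phi)$, then $\phi(t)\le0$ when $t>0$, and $\phi(t)\ge0$ when $t<1$.

The two closures cover $\mathbb R$. By connectedness, $Z(\phi)$ meets every segment at whose ends $\phi$ has opposite strict signs. In particular $Z(\phi)\ne\emptyset$. Each neighbourhood of a point of $Z(\phi)$ contains such a segment, and the strict signs persist under small uniform perturbations of $\phi$. Hence $\operatorname{dist}(t,Z(\phi))$ is upper semicontinuous on $\mathbb R\times\mathcal N$.

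Let $X=\{u\in L^1(\Omega):0\le u\le1\}$ and $T_u=t_0+u(t_1-t_0)$. Define
$$\varphi_u(x)(t)=\Phi\big(t_0(x)+t(t_1(x)-t_0(x)),\,J[T_u](x)\big).$$
By Lemma 2.1, $u\mapsto\varphi_u$ maps $X$ continuously into a compact set $\mathcal C\subset L^1(\Omega;C[0,1])$ whose elements take values in $\mathcal N$. For $\varphi\in\mathcal C$ let
$$\mathcal D(\varphi)=\{u\in X:u(x)\in Z(\varphi(x))\text{ a.e.}\}.$$
This set is closed and decomposable.

For $u\in X$, the function $\delta=\operatorname{dist}(u,Z(\varphi))$ is measurable. Choose $u-\delta$ where it lies in $Z(\varphi)$, and $u+\delta$ elsewhere. This gives a measurable element of $\mathcal D(\varphi)$, and shows that
$$\operatorname{dist}_{L^1}(u,\mathcal D(\varphi))=\int_\Omega\operatorname{dist}\big(u(x),Z(\varphi(x))\big)\,dx.$$
Suppose $u\in\mathcal D(\varphi)$ and $\varphi_m\to\varphi$. Passing to a.e. convergent subsequences and using upper semicontinuity, we get $\operatorname{dist}_{L^1}(u,\mathcal D(\varphi_m))\to0$. So $\mathcal D$ is lower semicontinuous.

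Let $f$ be a continuous selection of $\mathcal D$. The map $u\mapsto f(\varphi_u)$ is a continuous self-map of the closed convex set $X$, with relatively compact range. Schauder's theorem gives a fixed point $u$, and $T=T_u$ has the stated properties. ∎

### 2.3 Existence

In case (D1), take $t_0=T_-$ and $t_1=T_+$. The sign conditions follow from (2.2).

In case (D2), take $t_0=0$ and $t_1=M$. Since $\Phi(0,J)\le0$, we obtain $T$ with $\Phi(T,J)\le0$ everywhere, and with equality where $T<M$. Put $u=\int I\,d\nu$ and $U=\langle u\rangle$; both are bounded by (2.2). Because $\int aB(T)\,d\nu\le\bar aU$, we have
$$\langle\partial u\rangle\le0,\qquad -Cu\le\partial u\le CU,$$
with constants independent of $M$.

By the first inequality, the outgoing flux is at most the incoming flux. By the lower bound on $\partial u$, the values of $u$ on a chord are at most $C$ times its exit value. Hence $\|U\|_{L^1}\le C$. The upper bound on $\partial u$ gives, for every $\delta>0$,
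$$U(x)\le C+C\int_\Omega\frac{U(y)}{|x-y|^2}\,dy\le C+C\delta\|U\|_\infty+C\delta^{-2}\|U\|_{L^1}.$$
Thus $\|U\|_\infty\le C_1$, with $C_1$ independent of $M$.

Choose $M$ with $\int a(M)B(M)\,d\nu>C_1\sup_\nu a_\nu(M)$. Then $\Phi(M,J)>0$, so $T<M$ a.e. and $T$ is a solution.

### 2.4 Verification of (ND)

(a) The function $\Phi(\cdot,j)$ is analytic in the interior of $\mathcal T$ and continuous on $\mathcal T$. It is not identically zero. In case (D2) it is positive for some large $t$. In case (D1), $\Phi(T_-,j)=0$ forces $j=B(T_-)$, and then $\Phi(T_+,j)>0$.

(b) On an interval where $a=Q\alpha$, the function $\Phi(\cdot,j)/\alpha$ is strictly increasing. On an interval where $a=a^0+ta^1$, we have $|a^0|+|a^1|\le C\bar a$. So $F(t)=\int(a^0+ta^1)B(t)\,d\nu$ is analytic on $(0,\sup\mathcal T)$. It is $o(t)$ as $t\to0$, because $B(t)/t$ decreases to $0$. If $\Phi(\cdot,j)$ vanished on the interval, $F$ would be affine and hence zero. But $F>0$ on the interval.

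(c) Let $W\subset\mathcal T$ be an interval with rational ends. The quantity $\inf_{j\in\mathcal J}\sup_{t\in W}|\Phi(t,j)|$ depends continuously on $\alpha$. It is positive whenever $\alpha$ is constant in $t$ on a subinterval of $W$, and such $\alpha$ are dense. Intersect the resulting dense open sets over all $W$. ∎

## 3. Estimates uniform in the mean free path

Assume (H) in Sections 3–5, and let $\varepsilon$ be small. Put
$$q=\nu^{-p},\qquad b=\nu^2e^{-\nu/(2T_+)},\qquad \langle\!\langle\cdot\rangle\!\rangle=\int_0^\infty\langle\cdot\rangle\,d\nu.$$
The letter $P$ denotes a factor $C(1+\nu)^C$ that may change from line to line. Then
$$q/P\le a\le a+s\le Pq,\qquad 1\le Pq,\qquad \int_0^\infty Pqb\,d\nu<\infty.$$
From $B'=\nu^4/(4t^2\sinh^2(\nu/2t))$ we get, for $t\in[T_-/2,2T_+]$,
$$B+B'+|B''|\le Pb,\qquad |(\log B')'|\le C(1+\nu).\tag{3.1}$$

A *band* $\Lambda$ is a compact subinterval of $(0,\infty)$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Omega\times\mathbb S^2)$ at a fixed frequency. The brightness temperature is $\Theta=B_\nu^{-1}(I_\nu)$, and it takes values in $\mathcal T$.

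### 3.1 A substitute for the $H^1_0$ norm

For $\rho\in L^2(\Omega)$ define
$$N(\rho)=\inf\big\{\|\partial z\|+\varepsilon^{-1}\|z-\rho\|:\ z=z(x,n),\ z=0\text{ on }\Gamma_-\big\}.$$

**Lemma 3.1.** *(a) There is $z$, even in $n$ and vanishing at both ends of a.e. chord, with $\|\partial z\|+\varepsilon^{-1}\|z-\rho\|\le3N(\rho)$.*

*(b) There is $w\in H^1_0(\Omega)$ with $\|\nabla w\|+\varepsilon^{-1}\|w-\rho\|\le CN(\rho)$.*

*Consequently, if $N(\rho_\varepsilon)$ stays bounded as $\varepsilon\to0$, a subsequence of $\rho_\varepsilon$ converges in $L^2$ to an element of $H^1_0(\Omega)$.*

*Proof.* (a) Replace an almost optimal $z$ by the median of $z(x,n)$, $z(x,-n)$ and $0$. This at most doubles each term.

(b) Extend this $z$, and $\rho$, by zero. Then on $\mathbb R^3$
$$\langle n\,\partial z\rangle=\tfrac13\nabla\rho+\operatorname{div}\langle n\otimes n\,(z-\rho)\rangle.$$
So $\tilde w=\rho+3\Delta^{-1}\operatorname{div}\operatorname{div}\langle n\otimes n\,(z-\rho)\rangle$ satisfies $\Delta\tilde w=3\operatorname{div}\langle n\,\partial z\rangle$. By Plancherel's theorem, $\tilde w$ obeys the required bound in $L^2(\mathbb R^3)$.

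Let $\Sigma=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)<\varepsilon\}$. By convexity, a dilation of ratio $1+C\varepsilon$ about an interior point maps $\Sigma$ outside $\Omega$, where $\rho=0$. Comparing $\tilde w$ with its dilate gives $\|\tilde w\|_{L^2(\Sigma)}\le C\varepsilon N(\rho)$. Take $w=\min(1,\operatorname{dist}(\cdot,\partial\Omega)/\varepsilon)\,\tilde w$. ∎

**Lemma 3.2.** *If $v\in H^1_{\rm loc}(\Omega)$ is subharmonic and $0\le v\le|w|$ for some $w\in H^1_0(\Omega)$, then $v=0$.*

*Proof.* Let $r=\operatorname{dist}(\cdot,\partial\Omega)$ and $\chi=\min(1,(r/\delta-1)_+)$. Then
$$\int|\nabla(\chi v)|^2\le\int v^2|\nabla\chi|^2\le4\int_{r<2\delta}w^2/r^2.$$
The right side tends to $0$ with $\delta$ by Hardy's inequality. Apply Poincaré's inequality. ∎

### 3.2 Entropy inequalities

Let $\ell:\bar\Omega\to[T_-/2,2T_+]$ be Lipschitz. Let $\hat t$ denote one of the three truncations $t$, $\max(t,\ell)$, $\min(t,\ell)$. Put
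$$y=|\hat\Theta-\hat T|,\qquad \xi=|B(\hat\Theta)-B(\hat T)|,\qquad d=a(T)\,\xi y,\qquad D=\langle\!\langle d\rangle\!\rangle.$$
Since $\xi\le Pb\,y$, we have
$$(1+q)\,\xi^2\le Pb\,d,\qquad \langle\!\langle\xi\rangle\!\rangle\le CD^{1/2}.\tag{3.2}$$

**Lemma 3.3.** *Let $w\in C^1(\bar\Omega)$ satisfy $w(\hat\Theta-\ell)=0$ on $\Gamma_-$. Then*
$$\int_\Omega w^2D\le\varepsilon\int_\Omega\Big\langle\!\!\Big\langle\xi\Big(w^2|\nabla\ell|+2|w||\nabla w|\big(|\Theta-\ell|+|T-\ell|\big)\Big)\Big\rangle\!\!\Big\rangle.\tag{3.3}$$

*Proof.* Let $H(t)=\int_\ell^{\hat t}B'(t')(t'-\ell)\,dt'\ge0$. Along chords,
$$\partial\big[H(\Theta)\big]=(\hat\Theta-\ell)\,\partial I-\big(B(\hat\Theta)-B(\ell)\big)\,n\cdot\nabla\ell.$$
By (1.2), $\langle\!\langle\partial I\rangle\!\rangle=0$. Therefore
$$\varepsilon\langle\!\langle(\hat\Theta-\ell)\partial I\rangle\!\rangle=-\langle\!\langle a(\hat\Theta-\hat T)(B(\Theta)-B(T))\rangle\!\rangle-\langle\!\langle s\,\hat\Theta\,(I-KI)\rangle\!\rangle\le-D.$$
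The scattering term has this sign because $k$ is symmetric and $\hat\Theta$ is a nondecreasing function of $I$.

Since $w^2H(\Theta)$ is nonnegative and vanishes on $\Gamma_-$, the integral of $\partial(w^2H(\Theta))$ is nonnegative. Hence
$$\int w^2D\le\varepsilon\int\big\langle\!\big\langle 2w\,(n\cdot\nabla w)H(\Theta)-w^2\big(B(\hat\Theta)-B(\ell)\big)\,n\cdot\nabla\ell\big\rangle\!\big\rangle.$$
As $\langle n\rangle=0$, we may replace $H(\Theta)$ by $H(\Theta)-H(T)$, and $B(\ell)$ by $B(\hat T)$. Finally, $|H(\Theta)-H(T)|\le\xi(|\Theta-\ell|+|T-\ell|)$. ∎

Call $\ell$ an *upper barrier* if $g\le B(\ell)$ on $\Gamma_-$. From now on $d_\ell,D_\ell$ refer to the truncation $\max(t,\ell)$, and $d,D$ refer to $\hat t=t$. Set
$$A(\ell)=|\{T>\ell\}|,\qquad E(\ell)=\varepsilon^{-2}\int_\Omega D_\ell,\qquad Y=A+E.$$
Constants may depend on the Lipschitz constant of $\ell$. For an upper barrier, (3.3) with $w=1$ and (3.2) give
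$$\int_\Omega D_\ell\le C_0\,\varepsilon\int_\Omega\langle\!\langle\xi\rangle\!\rangle,\qquad\text{and hence}\qquad E(\ell)\le C.\tag{3.4}$$

**Lemma 3.4.** *If $\ell$ is an upper barrier and $0<\eta\le1$, then $N\big((T-\ell-\eta)_+\big)^2\le C\eta^{-2}Y(\ell)$.*

*Proof.* Fix $\nu\in[1,2]$, so that $y^2\le Cd_\ell$. The function $z=(\Theta-\ell-\eta)_+$ vanishes on $\Gamma_-$, and $|z-(T-\ell-\eta)_+|\le y$. Equation (1.1) gives
$$\varepsilon|\partial\Theta|\le C|\Theta-T|+C\langle|\Theta(n)-\Theta(n')|\rangle_{n'}.$$
Where $\Theta>\ell+\eta$, every $t\in\mathcal T$ satisfies $|\Theta-t|\le C\eta^{-1}|\hat\Theta-\hat t|$. Also $\mathbf 1_{\Theta>\ell+\eta}\le\mathbf 1_{T>\ell}+y/\eta$. Hence
$$|\partial z|\le C(\varepsilon\eta)^{-1}\big(y+\langle y\rangle\big)+C\,\mathbf 1_{T>\ell}.$$
Use $z$ in the definition of $N$, square, and integrate over $\nu\in[1,2]$. ∎

Every statement about upper barriers, here and below, has a mirror image for lower barriers. The proofs are the same, with the truncation $\min(t,\ell)$.

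*Remark.* Restricting $T$ to $[T_-,T_+]$ loses nothing. Suppose the bounds in (H) hold on a larger compact interval in $(0,\infty)$, and $T$ takes values there. Lemma 3.3 with $\ell\equiv T_+$ gives $D_\ell=0$. Then $\partial I=0$ wherever $\Theta>T_+$, so $\Theta\le T_+$ and $T\le T_+$. In the same way $T\ge T_-$.

## 4. Proof of Theorem 2

### 4.1 The limit equation

Let $\Omega'\Subset\Omega$. Choose an upper barrier equal to $T_+$ on $\partial\Omega$ and to $T_-/2$ on $\Omega'$. Then (3.4) gives $\int_{\Omega'}D\le C\varepsilon^2$. Lemmas 3.4 and 3.1, with $\eta\le T_-/2$, show that a subsequence of $T_\varepsilon$ converges in $L^2(\Omega')$. By a diagonal argument, $T_\varepsilon\to T_0$ a.e. in $\Omega$ along a subsequence.

Let $R_\varepsilon=(I_\varepsilon-B(T_\varepsilon))/\varepsilon$. By (3.2), it is bounded in $L^2(\Omega'\times\mathbb S^2\times\Lambda)$ for every band $\Lambda$, and
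$$\int_{\Lambda^c}\|R_\varepsilon\|_{L^2(\Omega'\times\mathbb S^2)}\,d\nu\le C\Big(\int_{\Lambda^c}Pb\,d\nu\Big)^{1/2}.$$
Let $R_0$ be a weak limit. Multiply $\partial I_\varepsilon=-\mathcal LR_\varepsilon$ by $n$, average, and pass to the limit. This gives
$$\tfrac13\nabla B(T_0)=-\sigma(T_0)\langle nR_0\rangle.\tag{4.1}$$
In particular $T_0\in H^1_{\rm loc}$. The tail bound lets us pass to the limit in $\operatorname{div}\langle\!\langle nR_\varepsilon\rangle\!\rangle=0$. Thus $\Psi(T_0)$ is harmonic, and $T_0\in C^1(\Omega)$.

In case (ii), $T^*$ exists because convex domains are regular for the Dirichlet problem. Given $\eta\in(0,1]$, take a Lipschitz $\ell$ with
$$T^*\le\ell\le\min(T^*+\eta,T_+).\tag{4.2}$$
This is an upper barrier, so $(T_0-\ell-\eta)_+\in H^1_0$ by Lemmas 3.4 and 3.1. A multiple of this function dominates the subharmonic function $(\Psi(T_0)-\Psi(T^*)-2\eta\max\kappa)_+$, which vanishes by Lemma 3.2. Hence $T_0\le T^*$. The mirror argument gives $T_0=T^*$.

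### 4.2 Uniform convergence

**Lemma 4.1.** *Let $\ell_0$ be an upper barrier with values in $\mathcal T$. Suppose $|\{T_\varepsilon>\ell_0+h\}|\to0$ for every $h>0$. Then $(T_\varepsilon-\ell_0)_+\to0$ uniformly on $\Omega$, and $(\Theta_\varepsilon-\ell_0)_+\to0$ uniformly on $\Omega\times\mathbb S^2\times\Lambda$ for every band $\Lambda$.*

This lemma and its mirror image finish the proof of Theorem 2. For (i), take $\ell_0=\chi T_0+(1-\chi)T_+$ with a smooth cutoff $\chi$ of compact support. For (ii), take $\ell_0$ as in (4.2). Frequencies outside $\Lambda$ are controlled by $I\le B(T_+)$.

*Proof.* Write $A(h),E(h),Y(h)$ for the values at $\ell_0+h$. They are nonincreasing in $h$. All levels $h$ used below are less than $\min(1,T_-/2)$.

**Step 1: the measure of a level set.** Let $\rho=(T-\ell_0-h-\eta)_+$, and take $w$ from Lemma 3.1(b). Where $\rho>\eta$, either $|w|>\eta/2$ or $|\rho-w|>\eta/2$. The embedding $H^1_0\subset L^6$, Chebyshev's inequality and Lemma 3.4 give
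$$A(h+2\eta)\le C\eta^{-12}Y(h)^3+C\eta^{-4}\varepsilon^2Y(h).\tag{4.3}$$

**Step 2: the dissipation above a level.** We claim that
$$E(h+\eta)\le CA(h)+C\eta^{-2}\varepsilon E(h)+C\varepsilon^7.\tag{4.4}$$
Let $\xi,y$ refer to $\ell=\ell_0+h+\eta$. In (3.4), the region $\{ay>2C_0\varepsilon\}$ can be absorbed into the left side. So
$$E(h+\eta)\le C\int_\Omega\langle\!\langle\varepsilon^{-1}\xi\,\mathbf 1_{\mathcal G}\rangle\!\rangle,\qquad \mathcal G=\{0<ay\le2C_0\varepsilon\}.$$
On $\mathcal G$ we have $y\le P\varepsilon$ and $\xi/\varepsilon\le Pb$. Hence the part of $\mathcal G$ where $T>\ell-\eta$ contributes at most $CA(h)$. The part where $\nu>\log^2\varepsilon$ contributes at most $C\varepsilon^7$.

On the rest of $\mathcal G$ we have $T\le\ell-\eta$ and $\ell<\Theta\le\ell+P\varepsilon$. There every factor $P$ is at most $1/\varepsilon$ for small $\varepsilon$. The bound on $(\log B')'$ in (3.1) gives
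$$\xi\le P\varepsilon B'(\ell),\qquad d_{\ell-\eta}\ge a\eta\big(B(\ell)-B(\ell-\eta)\big)\ge\eta^2B'(\ell)/P.$$
For the last inequality, integrate $B'$ only over $[\ell-\eta/(1+\nu),\ell]$. Hence $\xi/\varepsilon\le\varepsilon^{-1}\eta^{-2}d_{\ell-\eta}$ on this part, which proves (4.4).

**Step 3: iteration.** The hypothesis, (3.4) and (4.4) give $Y(h)\to0$ for each fixed $h>0$. Combining (4.3) and (4.4),
$$Y(h+3\eta)\le C_1\eta^{-12}\big(Y(h)^3+\varepsilon Y(h)\big)+C_1\varepsilon^7.\tag{4.5}$$

Fix a small $\eta_0$. Put $h_1=\eta_0$ and $h_{i+1}=h_i+3\eta_0i^{-2}$, so that $h_i<6\eta_0$. Choose $\delta\in(0,1]$ such that $C_1\eta_0^{-12}i^{24}(\delta2^{-i})^2\le1/6$ for all $i$. For small $\varepsilon$ we have $Y(h_1)\le\delta/2$.

Suppose $Y(h_i)\le\delta2^{-i}$ and $2^{-i}\ge\varepsilon^6$. Then $i\le C|\log\varepsilon|$. So for small $\varepsilon$, uniformly in $i$, each of the three terms in (4.5) is at most $\delta2^{-i}/6$. Thus $Y(h_{i+1})\le\delta2^{-i-1}$. By induction,
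$$Y(6\eta_0)\le\varepsilon^6.\tag{4.6}$$

**Step 4: pointwise bounds.** Let $\ell=\ell_0+6\eta_0$ and $u=(I-B(\ell))_+$. Fix a band $\Lambda$, on which the constants $C$ may now depend. For $\nu\in\Lambda$, equation (1.1) gives
$$\varepsilon\partial u+\mathcal Lu\le C\,\mathbf 1_{T>\ell}+C\varepsilon,\qquad u=0\text{ on }\Gamma_-.\tag{4.7}$$
Put $U=\int_\Lambda\langle u\rangle d\nu$ and $F=U+\mathbf 1_{T>\ell}$. Then $F$ is bounded and $F\le C\,\mathbf 1_{T>\ell}+CD_\ell^{1/2}$. So $\|F\|_{L^1}\le C\varepsilon^4$ by (4.6).

We have $\mathcal Lu\ge C^{-1}u-C\langle u\rangle$. Integrating (4.7) along chords and averaging therefore gives
$$U(x)\le C\varepsilon+\frac C\varepsilon\int_\Omega\frac{F(x')}{|x-x'|^2}\,dx'\le C\varepsilon^{1/3}.$$
The last bound comes from splitting the integral at $|x-x'|=\varepsilon^{4/3}$.

Where $T>\ell$, equation (1.2) gives, with $c>0$ independent of $\Lambda$,
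$$c\,(T-\ell)\le\int a\big(B(T)-B(\ell)\big)d\nu=\int a\big(J-B(\ell)\big)d\nu\le CU+\int_{\Lambda^c}Pqb\,d\nu.$$
Let $\varepsilon\to0$, then $\Lambda\uparrow(0,\infty)$, then $\eta_0\to0$. This proves the claim for $T$.

Now fix $\eta_0$ again. For small $\varepsilon$ the indicator in (4.7) vanishes, and comparison gives $u\le C\varepsilon$ on $\Lambda$. Since $\eta_0$ is arbitrary, this proves the claim for $\Theta$. ∎

## 5. Proof of Theorem 3

### 5.1 Uniqueness

Suppose that along a sequence $\varepsilon\to0$ there are distinct solutions $(T_i,I_i)$, $i=1,2$. Since $T$ determines $I$, the number $\lambda=\|T_1-T_2\|$ is positive. With $R_i=(I_i-B(T_i))/\varepsilon$, put
$$\tau=\frac{T_1-T_2}\lambda,\quad f=\frac{I_1-I_2}\lambda,\quad r=\frac{R_1-R_2}\lambda,\quad S=\frac{(\mathcal L_1-\mathcal L_2)R_2}\lambda.$$
Write $B[t,t']=\int_0^1B'(t'+\vartheta(t-t'))\,d\vartheta$ for the divided difference, and put $\beta=B[T_1,T_2]$. Then $f=0$ on $\Gamma_-$, and
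$$f=\beta\tau+\varepsilon r,\qquad \partial f=-\mathcal L_1r-S,\qquad \langle\!\langle\partial f\rangle\!\rangle=0.\tag{5.1}$$

Let $d^{(i)},D^{(i)}$ be the untruncated dissipations of the two solutions. Define
$$V^2=\varepsilon^{-2}(D^{(1)}+D^{(2)}),\quad M=\|V\tau\|,\quad M_\nu^2=\varepsilon^{-2}\int_\Omega\tau^2\langle d^{(2)}\rangle,\quad N=N(\tau).$$
By (3.2) and the bounds on $a'$ and $s'$,
$$\|S\|\le P(qb)^{1/2}M_\nu,\qquad \int M_\nu^2\,d\nu\le M^2.\tag{5.2}$$
By Section 4, $T_i\to T^*$ uniformly, and $\Theta_i\to T^*$ uniformly on bands. Hence $\|\varepsilon V\|_\infty\to0$.

**Step 1: $M\le\eta N+C_\eta$ for every $\eta>0$ and all small $\varepsilon$.** Take a Lipschitz $\ell$ as in (4.2). For small $\varepsilon$, (3.2) and uniform convergence give, for either solution,
$$\langle\!\langle\xi(|\Theta-\ell|+|T-\ell|)\rangle\!\rangle\le C\eta D^{1/2}.$$
Lemma 3.3 with $\hat t=t$ then yields
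$$\|Vw\|\le C\eta\|\nabla w\|+C_\eta\|w\|$$
for $w\in C^1_c(\Omega)$, and by density for $w\in H^1_0(\Omega)$. Take the $w$ that Lemma 3.1(b) associates with $\tau$. Since $\|\tau\|=1$,
$$M\le C\eta N+C_\eta(1+C\varepsilon N)+C\|\varepsilon V\|_\infty N.$$
This proves the claim after renaming $\eta$.

**Step 2: an upper bound at each frequency.** The weight $\beta$ need not be differentiable along chords, so we approximate it. Set
$$\theta_i(x,n)=\frac12\int_1^2\big(\Theta_i(x,n)+\Theta_i(x,-n)\big)\,d\nu,\qquad \gamma=B[\theta_1,\theta_2],$$
and $\varrho=\sum_i\big(|\partial\theta_i|+\varepsilon^{-1}|\theta_i-T_i|\big)$. The function $\gamma$ is even in $n$. By (1.1) and (3.1),
$$\langle\varrho^2\rangle\le CV^2,\qquad \|\varepsilon\varrho\|_\infty\to0,\qquad |\partial\gamma|+\varepsilon^{-1}|\gamma-\beta|\le Pb\,\varrho.\tag{5.3}$$

Take $z$ from Lemma 3.1(a) for $\rho=\tau$. Then $\|\varrho z\|\le C(M+N)$, so
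$$\|\partial(\gamma z)\|+\varepsilon^{-1}\|\gamma z-\beta\tau\|\le Pb\,(M+N).$$
The function $v=f-\gamma z$ vanishes on $\Gamma_-$ and solves
$$\varepsilon\partial v+\mathcal L_1v=-\varepsilon S-\varepsilon\partial(\gamma z)+\mathcal L_1(\beta\tau-\gamma z).$$
Test with $v$, using $(v,\partial v)\ge0$ and $q/P\le\mathcal L_1\le Pq$. Since $\varepsilon r=v+\gamma z-\beta\tau$, we obtain $q\|r\|\le Pqb(M+N)+P\|S\|$. Hence
$$\|r\|+\|\partial f\|\le Pqb\,(M+N)+P(qb)^{1/2}M_\nu.\tag{5.4}$$
In particular,
$$\int_{\Lambda^c}\big(\|r\|+\|\partial f\|\big)\,d\nu\le\delta(\Lambda)(M+N),\tag{5.5}$$
where $\delta(\Lambda)$ is independent of $\varepsilon$ and tends to $0$ as $\Lambda\uparrow(0,\infty)$.

**Step 3: $N\le CM$.** Let $X_\nu=\varepsilon^{-1}(\tau,\partial f)$. By (5.1), $\int X_\nu\,d\nu=0$. The function $z$ vanishes at both ends of chords, and $\partial z$ is odd in $n$. So $(z,\partial f)=-(\partial z,f)=-\varepsilon(\partial z,r)$, and therefore
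$$|X_\nu|\le3N\big(\|r\|+\|\partial f\|\big).\tag{5.6}$$

Now fix a band $\Lambda\supset[1,2]$. For $\nu\in\Lambda$ put $\psi=f/\gamma$ and $\zeta=(\psi-\tau)/\varepsilon$. Then
$$r=\beta\zeta+\varepsilon^{-1}(\gamma-\beta)\psi,\qquad \|\varrho\psi\|\le CM+o(1)\|\zeta\|.\tag{5.7}$$
We have $\psi\,\partial f=\frac12\partial(\gamma\psi^2)+\frac12\psi^2\partial\gamma$. Since $\psi=0$ on $\Gamma_-$ and $\partial\gamma$ is odd in $n$,
$$(\psi,\partial f)\ge\tfrac12(\psi^2-\tau^2,\partial\gamma)=\tfrac\varepsilon2\big(\zeta(\psi+\tau),\partial\gamma\big).$$
Writing $\tau=\psi-\varepsilon\zeta$ and using (5.1)–(5.3) and (5.7), we get
$$X_\nu\ge(\zeta,\mathcal L_1r+S)+\tfrac12\big(\zeta(\psi+\tau),\partial\gamma\big)\ge(\zeta,a\beta\zeta)-C_\Lambda\|\zeta\|\big(M+M_\nu+o(1)\|\zeta\|\big).$$
So, for $\varepsilon$ small depending on $\Lambda$,
$$X_\nu\ge\tfrac12(\zeta,a\beta\zeta)-C_\Lambda(M^2+M_\nu^2).\tag{5.8}$$

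For $\nu\in[1,2]$, use $\psi$ in the definition of $N$. Since $\gamma\,\partial\psi=\partial f-\psi\,\partial\gamma$, relations (5.1) and (5.7) give
$$N\le\|\partial\psi\|+\|\zeta\|\le C\big(\|\zeta\|+M+M_\nu\big),$$
with $C$ independent of $\Lambda$. Integrate (5.8) over $\Lambda$ and (5.6) over $\Lambda^c$. This gives
$$0\ge cN^2-C_\Lambda M^2-3\delta(\Lambda)N(M+N),$$
with $c>0$ independent of $\Lambda$. Fixing a large $\Lambda$ proves $N\le CM$.

**Step 4: contradiction.** Steps 1 and 3 give $M+N\le C$. By Lemma 3.1, along a subsequence $\tau\to w$ in $L^2$, where $w\in H^1_0$ and $\|w\|=1$. By (5.4), on each band $f\to B'(T^*)w$ strongly in $L^2$, and we may assume $r\rightharpoonup r_0$ weakly.

The first moment of (5.1) is
$$\operatorname{div}\langle n\otimes n\,f\rangle=-\sigma(T_1)\langle nr\rangle-\sigma[T_1,T_2]\,\tau\,\langle nR_2\rangle.$$
Here $\sigma[T_1,T_2]\tau\to\sigma'(T^*)w$ strongly in $L^2$ on bands. The weak local limit of $\langle nR_2\rangle$ is given by (4.1). With all coefficients evaluated at $T^*$, we find
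$$\langle nr_0\rangle=-\frac{\nabla(B'w)}{3\sigma}+\frac{\sigma'B'w\,\nabla T^*}{3\sigma^2}=-\frac13\nabla\Big(\frac{B'w}{\sigma}\Big).$$
By (5.5) we can pass to the limit in $\operatorname{div}\langle\!\langle nr\rangle\!\rangle=0$. So $\kappa(T^*)w$ is harmonic. Lemma 3.2, applied to $|\kappa(T^*)w|$, gives $w=0$. This contradicts $\|w\|=1$.

### 5.2 Existence without (ND)

By gluing rescaled Cantor functions, choose continuous maps $\pi_m:\mathcal T\to\mathcal T$ that are locally constant on a dense open set and satisfy $|\pi_m(t)-t|\le1/m$. The opacity $a\circ\pi_m$ falls under Theorem 1(b). Let $(T_m,I_m)$ be a solution with this absorption coefficient.

Sections 3 and 4 apply unchanged to any sequence of these solutions with $\varepsilon\to0$ and $m\to\infty$. Indeed, the bounds in (H) are uniform in $m$, and $a(\pi_m(T_m))\to a(T_0)$ wherever $T_m\to T_0$. Hence, as $\varepsilon\to0$,
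$$\sup_{m\ge1/\varepsilon}\Big\||T_m-T^*|+\int Pq\,|J_m-B(T^*)|\,d\nu\Big\|_\infty\to0.$$

Let $\Phi$ be defined with the original $a$. Then
$$\partial_t\Phi(t,j)=\int aB'\,d\nu+\int a'\,(B(t)-j)\,d\nu.$$
So there are $c,\eta>0$ with the following property. For small $\varepsilon$ and $m\ge1/\varepsilon$, we have $|T_m-T^*|\le\eta$, and $\partial_t\Phi(t,J_m(x))\ge c$ whenever $t\in\mathcal T$ and $|t-T^*(x)|\le\eta$.

Fix such an $\varepsilon$. Since $|\Phi(T_m,J_m)|\le C/m$,
$$c\,|T_m-T_{m'}|\le\frac Cm+\frac C{m'}+\sup_t\big|\Phi(t,J_m)-\Phi(t,J_{m'})\big|.$$
By the compactness argument of Lemma 2.1, a subsequence of $T_m$ is Cauchy in $L^1$. By (2.1), its limit is a solution. ∎

## 6. Proof of Theorem 4

### (i) Grey matter

Let $\Omega=\{|x'|^2+x_3^2/h^2<1\}$, where $x'=(x_1,x_2)$. Let $L(x,n)$ be the distance from $x$ to $\partial\Omega$ in the direction $-n$. Its even part $\bar L$ in $n$ is half the chord length. It is continuous on $\bar\Omega\times\mathbb S^2$, and $\bar L(x,e_3)=h\sqrt{1-|x'|^2}$. Moreover,
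$$\frac{\langle\bar L\rangle(x)}h=\frac1{4\pi h}\int_\Omega\frac{dy}{|x-y|^2}\ge F_h(x'):=\frac1{4\pi}\int_{|y|<1}\frac{dy}{|x'-y'|^2+4h^2}.$$

The functions $F_h$ are positive and continuous. They increase as $h\downarrow0$, and tend to infinity for $|x'|<1$. So the relatively open sets $\{F_h>\sqrt{1-|x'|^2}\}$ increase and cover the closed unit disc. By compactness, one of them is the whole disc. Fix that $h$.

Then $\langle\bar L\rangle>\bar L(\cdot,e_3)$ on $\bar\Omega$. Choose a smooth, even, positive $G(n)$ with $\langle G\rangle=1$, concentrated near $\pm e_3$, such that
$$\langle(1-G)L\rangle\ge c>0\quad\text{on }\Omega.$$
Let $g_\nu=B_\nu(G^{1/4})$.

For a constant opacity $\alpha$, Theorem 1 gives a solution with $\min G\le T^4\le\max G$. The function $u=c_0^{-1}\int I\,d\nu$ satisfies
$$\partial u=\alpha(T^4-u),\qquad T^4=\langle u\rangle,\qquad u=G\text{ on }\Gamma_-.$$
Thus $u=G+O(\alpha)$ and $T^4=1+O(\alpha)$. Integrating along chords once more gives, uniformly on $\Omega$,
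$$T^4=1+\alpha\langle(1-G)L\rangle+O(\alpha^2).$$
For small $\alpha$, therefore, $T^4$ takes values in $[1+c\alpha/2,\,1+C\alpha]$.

Choose small $\alpha_1,\dots,\alpha_m$ for which these intervals are disjoint. Choose a smooth $a(t)$, bounded above and away from zero, that equals $\alpha_i$ whenever $t^4$ lies in the $i$-th interval. All $m$ temperatures solve the problem with opacity $a$.

### (ii) Arbitrary patterns

Let $\mathcal T=[1,6]$ and $\Lambda=[1,2]$. Take $g=B(2)$ on $\Lambda$ and $g=B(5)$ off $\Lambda$. For $t\le3$, let $a=\delta$ on $\Lambda$ and $a=\delta^2$ off $\Lambda$. For $t\ge4$, exchange these two values. Interpolate smoothly, keeping $\delta^2\le a\le\delta$.

For every $T$ we have $|J[T]-g|\le\delta B(6)\operatorname{diam}\Omega$. Hence, uniformly,
$$\frac{\Phi(t,J[T])}\delta=\begin{cases}\int_\Lambda\big(B(t)-B(2)\big)d\nu+O(\delta),&1\le t\le3,\\[3pt] \int_{\Lambda^c}\big(B(t)-B(5)\big)d\nu+O(\delta),&4\le t\le6.\end{cases}$$
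For small $\delta$ this is negative at $t=1,4$ and positive at $t=3,6$. On each of the two intervals, $\Phi(\cdot,j)$ is strictly increasing. Apply Proposition 2.2 with $[t_0,t_1]=[1,3]$ on $E$ and $[t_0,t_1]=[4,6]$ off $E$.

### (iii) Two states at every optical thickness

Let $\mathcal T=[1,2]$, $\Lambda=[1,2]$ and $K=\langle\cdot\rangle$. Take $g=B(1)$ on $\Lambda$ and $g=B(2)$ off $\Lambda$. Define $t_*\in(1,2)$ by $c_0t_*^4=\int g\,d\nu$, and fix $t^\sharp\in(t_*,2)$.

Off $\Lambda$, put $(a,s)=(1,0)$. On $\Lambda$, interpolate smoothly from $(a,s)=(1,0)$ for $t\le t_*$ to $(a,s)=(\delta,1/\delta)$ for $t\ge t^\sharp$, where $0<\delta<1$. Integrating (1.1) in $\nu$ shows that $T\equiv t_*$ is a solution for every $\varepsilon$.

For the second solution we build a barrier. For $0\le\lambda\le1$ define
$$\psi_\lambda(x,n)=c_\varepsilon\Big\langle\frac{e^{\omega\cdot x/(2\varepsilon)}}{1+\lambda\,n\cdot\omega/2}\Big\rangle_{\omega\in\mathbb S^2}.$$
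Choose $c_\varepsilon$ so that the radial function $\psi=\psi_0$ equals $1$ on $\partial\Omega$. Then $0<\psi\le1$ in $\Omega$, and direct computation gives
$$\varepsilon\lambda\,\partial\psi_\lambda+\psi_\lambda=\psi,\qquad \tfrac23\psi\le\psi_\lambda\le2\psi,\qquad 1+\frac{\lambda^2}{12}\le\frac{\langle\psi_\lambda\rangle}{\psi}\le1+\frac{\lambda^2}9.$$

Put $\gamma=\frac12\int_{\Lambda^c}(B(2)-B(t^\sharp))\,d\nu$. Define $t_0(x)\in[t^\sharp,2)$ by
$$\int_{\Lambda^c}\big(B(2)-B(t_0)\big)d\nu=\gamma(2-\psi).$$
Then $\phi=\int_\Lambda(B(2)-B(t_0))\,d\nu$ is a decreasing Lipschitz function of $\psi$. So $\phi_0-C\psi\le\phi\le\phi_0$, with positive constants $\phi_0,C$ independent of $\varepsilon$ and $\delta$.

Let $t_0\le T\le2$, and set
$$u=\int_{\Lambda^c}\big(B(2)-I[T]\big)d\nu,\qquad v=\int_\Lambda\big(B(2)-I[T]\big)d\nu.$$
On $\Gamma_-$ we have $u=0$ and $v=C_1:=\int_\Lambda(B(2)-B(1))\,d\nu$. In $\Omega$,
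$$\varepsilon\partial u+u\le\gamma(2-\psi),\qquad \varepsilon\partial v+\delta v+\delta^{-1}(v-\langle v\rangle)\le\delta\phi_0.$$
Comparison gives $u\le\gamma(2-\psi_1)$.

Take $\lambda=(\delta+1/\delta)^{-1}\le\delta$. The operator acting on $v$, when applied to $\psi_\lambda$, gives at least $(\delta-\lambda^2/(9\delta))\psi\ge0$. So comparison also gives $v\le\phi_0+2C_1\psi_\lambda$. Therefore
$$\Phi(t_0,J[T])=\langle u\rangle-\gamma(2-\psi)+\delta\big(\langle v\rangle-\phi\big)\le\Big(-\frac\gamma{12}+\delta(4C_1+C)\Big)\psi.$$
Fix $\delta$, independently of $\varepsilon$, so that the right side is negative.

We also have $\Phi(2,J[T])\ge0$, and $\Phi(\cdot,j)$ is strictly increasing on $[t^\sharp,2]$. Proposition 2.2 with $t_1=2$ gives a solution with $T\ge t^\sharp$ for every $\varepsilon>0$. ∎

## References

1. C. Bardos, F. Golse, B. Perthame, *The Rosseland approximation for the radiative transfer equations*, Comm. Pure Appl. Math. 40 (1987), 691–721.
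2. C. Bardos, F. Golse, B. Perthame, R. Sentis, *The nonaccretive radiative transfer equations: existence of solutions and Rosseland approximation*, J. Funct. Anal. 77 (1988), 434–460.
3. A. Bressan, G. Colombo, *Extensions and selections of maps with decomposable values*, Studia Math. 90 (1988), 69–86.
4. E. De Giorgi, *Sulla differenziabilità e l'analiticità delle estremali degli integrali multipli regolari*, Mem. Accad. Sci. Torino (3) 3 (1957), 25–43.
5. E. Demattè, J. W. Jang, J. J. L. Velázquez, *Compactness and existence theory for a general class of stationary radiative transfer equations*, arXiv:2401.12828.
6. E. Demattè, J. J. L. Velázquez, *On the diffusion approximation of the stationary radiative transfer equation with absorption and emission*, arXiv:2309.11437.
7. E. Demattè, J. J. L. Velázquez, *Equilibrium and non-equilibrium diffusion approximation for the radiative transfer equation*, arXiv:2407.11797.
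8. A. Fryszkowski, *Continuous selections for a class of non-convex multivalued maps*, Studia Math. 76 (1983), 163–174.
9. F. Golse, *The Milne problem for the radiative transfer equations (with frequency dependence)*, Trans. Amer. Math. Soc. 303 (1987), 125–143.
10. F. Golse, P.-L. Lions, B. Perthame, R. Sentis, *Regularity of the moments of the solution of a transport equation*, J. Funct. Anal. 76 (1988), 110–125.
11. F. Golse, B. Perthame, *Generalized solutions of the radiative transfer equations in a singular case*, Comm. Math. Phys. 106 (1986), 211–239.
12. F. Golse, O. Pironneau, *Stratified radiative transfer for multidimensional fluids*, arXiv:2107.13857.
13. I. Hubeny, A. Burrows, D. Sudarsky, *A possible bifurcation in atmospheres of strongly irradiated stars and planets*, Astrophys. J. 594 (2003), 1011–1018.
14. J. W. Jang, J. J. L. Velázquez, *On the temperature distribution of a body heated by radiation*, arXiv:2211.11289.
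15. M. G. Malygin, R. Kuiper, H. Klahr, C. P. Dullemond, Th. Henning, *Mean gas opacity for circumstellar environments and equilibrium temperature degeneracy*, Astron. Astrophys. 568 (2014), A91.
16. B. Mercier, *Application of accretive operators theory to the radiative transfer equations*, SIAM J. Math. Anal. 18 (1987), 393–408.
17. O. Naselli Ricceri, B. Ricceri, *An existence theorem for inclusions of the type $\Psi(u)(t)\in F(t,\Phi(u)(t))$ and application to a multivalued boundary value problem*, Appl. Anal. 38 (1990), 259–270.
18. B. Ricceri, *Sur la semi-continuité inférieure de certaines multifonctions*, C. R. Acad. Sci. Paris Sér. I 294 (1982), 265–267.
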